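\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\tr{\operatorname{Tr}}
\newcommand\ot{\otimes}
\newcommand\ro{\boxtimes}
\newcommand\e{\varepsilon}
\newcommand\ad{\operatorname{Ad}}
\newcommand\choid{{\rm D}}
\newcommand\E{\mathbb E}
\newcommand\calb{\mathcal B}
\newcommand\calc{\mathcal C}
\newcommand\cald{\mathcal D}
\newcommand\calm{\mathcal M}
\newcommand\calp{\mathcal P}
\newcommand\cals{\mathcal S}
\newcommand\calt{\mathcal T}
\newcommand\calx{\mathcal X}
\newcommand\calhs{\mathcal{HS}}

\begin{document}

\title[Countable decompositions of Choi matrices]{Countable decompositions of Choi matrices and the entanglement of formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

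\begin{abstract}
In infinite dimensions, the entanglement of formation has two definitions, one by countable ensembles and one by probability measures. We show that they agree on every state, which answers a question of Shirokov. The same holds for the convex hull of every nonnegative lower semicontinuous function which is almost affine, such as the output entropy of a channel or the mutual information. As an application, we see that the squashed entanglement vanishes on every separable state. For the R\'enyi entropy of order $\alpha$, the two definitions turn out to agree if and only if $\alpha\ge 1/2$. We also characterize $k$-partially entanglement breaking maps by countable Kraus decompositions.
\end{abstract}
\maketitle

\section{Introduction}

The entanglement of formation, introduced by Bennett, DiVincenzo, Smolin and Wootters \cite{bdsw} in 1996, is the least average entanglement of an ensemble of pure states with a given average $\varrho$. It has been extended to infinite dimensions in two ways. Eisert, Simon and Plenio \cite{esp} took the infimum over countable ensembles, which gives a number $E_F^d(\varrho)$. Taking the infimum over all probability measures on pure states \cite{majewski,shirokov-2010}, we get a number $E_F^c(\varrho)\le E_F^d(\varrho)$. The function $E_F^c$ is lower semicontinuous and vanishes exactly on separable states. Such properties are not clear for $E_F^d$, because Holevo, Shirokov and Werner \cite{hsw} found separable states which are not countable mixtures of pure product states.

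It is known that $E_F^d(\varrho)=E_F^c(\varrho)$ when one of the marginals of $\varrho$ has finite entropy. Shirokov \cite{shirokov-2010} asked whether equality holds for all states, and it was not even known whether $E_F^d$ vanishes on all separable states. The same difficulty occurs for the output entropy of a channel \cite{holevo-shirokov} and for the squashed entanglement \cite{shirokov-2016}. To our knowledge, these questions have remained open.

Han, Kye and St\o rmer \cite{hks} defined Choi matrices in infinite dimensions by letting a factor act on a Hilbert space with a separating and cyclic vector $x_0$. For the factor $\calb(K)$, this space consists of Hilbert--Schmidt operators. A completely positive map with Kraus operators $V_i$ then corresponds to the ensemble of the vectors $V_ix_0$, whose singular values are the Schmidt coefficients. In the present paper, we use this picture for the applications to maps. For states, we do linear operations on ensembles. A continuous ensemble is a random Hilbert--Schmidt operator, and we replace it by its martingale differences. These form a countable decomposition of the same state, and the task is to show that they carry little entropy.

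We set up this correspondence in Section \ref{sec-choi}. In Section \ref{sec-aa}, we prove that countable and continuous ensembles give the same convex hull for every nonnegative, lower semicontinuous and almost affine function. We deduce in Section \ref{sec-eof} that $E_F^d=E_F^c$, and that the squashed entanglement vanishes exactly on separable states. We will see in Section \ref{sec-renyi} that the analogous equality for R\'enyi entropies holds precisely for the orders $\alpha\ge 1/2$. In Section \ref{sec-eb}, we return to maps and describe Kraus decompositions of $k$-partially entanglement breaking maps.

Two ideas are borrowed from elsewhere. The comparison of two unbalanced mixtures in Lemma \ref{parallelogram} is modeled on the method of Alicki--Fannes \cite{af} and Winter \cite{winter}. The averaging in Lemma \ref{jensen} is in the spirit of Kalton's arguments \cite{kalton} for the local convexity of quasi-normed spaces.

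All Hilbert spaces are separable, inner products $(\,\cdot\,|\,\cdot\,)$ are linear in the first variable, and $x\ro y$ is the operator $z\mapsto (z|y)x$. We write $\calt(K)$ for the trace class, $\cald(K)$ for the set of states with the trace norm topology, and $\lan A,\varrho\ran=\tr(A\varrho)$. The Schatten class with the (quasi-)norm $\|\cdot\|_p$ is denoted by $\calc_p$, and $\|x\|=\|x\|_2$ for $x\in\calhs(K)=\calc_2$. We use natural logarithms, and refer to \cite{ohya-petz} for standard properties of the entropy and the relative entropy.

\section{Choi matrices and Kraus decompositions}\label{sec-choi}

Let $\calm=\calb(K)$ act on $H=\calhs(K)$ by left multiplications, so that $\calm'$ consists of right multiplications. Since $H\simeq K\ot\bar K$, states on $\calb(H)$ are bipartite states. Every bipartite state arises in this way if $K$ is infinite dimensional. The restriction of $x\ro x$ to $\calm$ has the density $xx^*$.

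We fix a separating and cyclic unit vector $x_0\in H$. By \cite[Theorems 2.2, 3.1 and 4.1]{hks}, a normal completely positive map $\phi$ on $\calm$ has a Choi matrix $\choid_\phi\in\calt(H)^+$, which is determined by
\begin{equation}\label{choi}
\lan A'B,\choid_\phi\ran=(A'\phi(B)x_0|x_0),\qquad A'\in\calm',\ B\in\calm,
\end{equation}
and $\phi\mapsto\choid_\phi$ is injective. We write $\ad_V(B)=V^*BV$.

\begin{proposition}\label{kraus}
Suppose that $\varrho\in\calt(H)^+$ satisfies
\begin{equation}\label{dom}
\lan A'^*A',\varrho\ran\le c\,\|A'x_0\|^2,\qquad A'\in\calm',
\end{equation}
for a constant $c$. Then $\varrho=\choid_\phi$ for a unique normal completely positive map $\phi$. For a sequence $\{y_i\}$ in $H$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\varrho=\sum_i y_i\ro y_i$;
\item[{\rm (ii)}] there are $V_i\in\calm$ such that $\phi=\sum_i\ad_{V_i}$ and $y_i=V_ix_0$.
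\end{enumerate}
\end{proposition}

\begin{proof}
If (i) holds, then $\sum_i\|A'y_i\|^2\le c\|A'x_0\|^2$. Since $x_0$ is cyclic for $\calm'$, the rule $A'x_0\mapsto A'y_i$ defines a bounded operator $V_i$ commuting with $\calm'$. Thus $V_i\in\calm$ and $\sum_iV_i^*V_i\le cI$. The map $\psi=\sum_i\ad_{V_i}$ is normal and completely positive, and
$$
\lan A'B,\choid_\psi\ran=\sum_i(A'BV_ix_0|V_ix_0)=\lan A'B,\varrho\ran .
$$
Hence $\choid_\psi=\varrho$. Applying this to a spectral decomposition of $\varrho$, we get the existence of $\phi$. The injectivity of $\phi\mapsto\choid_\phi$ gives the uniqueness and (i) $\Longrightarrow$ (ii). The first equality above gives (ii) $\Longrightarrow$ (i).
\end{proof}

We see from (\ref{choi}) that every $\choid_\phi$ satisfies (\ref{dom}), and that $\phi$ is unital if and only if equality holds with $c=1$. The next lemma produces countable decompositions from continuous ones. Partitions of a probability space are always measurable, and null atoms are ignored.

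\begin{lemma}\label{martingale}
Let $X$ be a square integrable random vector in $H$, and let $\calp_0,\calp_1,\dots$ be countable partitions, each refining the previous one. Suppose that $X_n=\E(X|\calp_n)$ converges to $X$ in $L^2$, and put $D_n=X_{n+1}-X_n$. Then we have
\begin{equation}\label{mart}
\E(X\ro X)=\E(X_0\ro X_0)+\sum_{n=0}^\infty\E(D_n\ro D_n)
\end{equation}
in the trace norm. In particular, $\E(XX^*)=\E(X_0X_0^*)+\sum_n\E(D_nD_n^*)$.
\end{lemma}

\begin{proof}
On each atom of $\calp_n$, the vector $X_n$ is constant and $D_n$ has mean zero. Hence $\E(X_n\ro D_n)=0$, and the partial sums on the right side of (\ref{mart}) are the operators $\E(X_n\ro X_n)$. They converge to $\E(X\ro X)$, since
$$
\|\E(X\ro X)-\E(X_n\ro X_n)\|_1\le 2\|X\|_{L^2}\|X-X_n\|_{L^2}.
$$
The last identity follows by restriction to $\calm$.
\end{proof}

The right side of (\ref{mart}) is a countable sum of positive rank one operators. If $\E(X\ro X)=\choid_\phi$, then Proposition \ref{kraus} turns it into a Kraus decomposition of $\phi$.

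\section{Almost affine functions}\label{sec-aa}

For a lower semicontinuous function $f:\cald(K)\to[0,\infty]$, we define
$$
f^d(\varrho)=\inf\sum_ip_if(\varrho_i),\qquad f^c(\varrho)=\inf\int f\,d\mu .
$$
The first infimum is over countable convex decompositions $\varrho=\sum_ip_i\varrho_i$, and the second is over Borel probability measures $\mu$ on $\cald(K)$ with barycenter $\varrho$. Clearly, $f^c\le f^d$. It is known \cite{holevo-shirokov,shirokov-2010} that the second infimum is attained, and that $f^c$ is the largest lower semicontinuous convex function below $f$.

We extend $f$ to $\calt(K)^+$ by $f(t\varrho)=tf(\varrho)$ and $f(0)=0$. The extension is again lower semicontinuous. We say that $f$ is {\sl almost affine} with constant $C$ if
\begin{equation}\label{aa}
\begin{aligned}
f(\varrho+\sigma)&\le f(\varrho)+f(\sigma)+C\sqrt{\tr\varrho\,\tr\sigma},\\
f(\varrho)+f(\sigma)&\le f(\varrho+\sigma)+C\sqrt{\tr\varrho\,\tr\sigma}
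\end{aligned}
\end{equation}
for all $\varrho,\sigma\in\calt(K)^+$. This is weaker than the usual condition \cite{shirokov-2020}, where the error is a multiple of the binary entropy. Indeed, $\log(1+u)\le\sqrt u$ gives
\begin{equation}\label{binary}
s\log\frac{s+t}{s}+t\log\frac{s+t}{t}\le 2\sqrt{st},\qquad s,t>0.
\end{equation}

Throughout this section, $f$ is lower semicontinuous and almost affine with constant $C$. We put
$$
q(x)=f(xx^*),\qquad x\in H=\calhs(K).
$$
Then $q$ is lower semicontinuous and $q(\lambda x)=|\lambda|^2q(x)$. We first show that $q$ nearly satisfies one half of the parallelogram law, with a small error when one of the vectors is short.

\begin{lemma}\label{parallelogram}
For $a,b\in H$, we have
$$
2q(a)+2q(b)\le q(a+b)+q(a-b)+16C\,(\|a\|^2+\|b\|^2)^{3/4}\|b\|^{1/2}.
$$
\end{lemma}

\begin{proof}
If $uu^*+vv^*=u'u'^*+v'v'^*$, then the two inequalities in (\ref{aa}) give
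\begin{equation}\label{swap}
q(u)+q(v)\le q(u')+q(v')+C(\|u\|\|v\|+\|u'\|\|v'\|).
\end{equation}
We apply this to the pairs $(\sqrt2a,\sqrt2b)$ and $(a+b,a-b)$ in both orders, to get
\begin{equation}\label{crude}
\begin{aligned}
2q(a)+2q(b)&\le q(a+b)+q(a-b)+2C(\|a\|^2+\|b\|^2),\\
q(a+b)+q(a-b)&\le 2q(a)+2q(b)+2C(\|a\|^2+\|b\|^2).
\end{aligned}
\end{equation}
The first of these proves the lemma when $\|b\|\ge\|a\|$, and the case $b=0$ is trivial.

By homogeneity, it remains to consider $\|a\|=1$ and $b=sc$ with $\|c\|=1$ and $0<s<1$. We may assume that $q(a+b)$ and $q(a-b)$ are finite. Then $q(a)$ and $q(c)$ are finite by (\ref{crude}). For either choice of sign, we have
$$
(1+s)aa^*+s(1+s)cc^*=(a\pm b)(a\pm b)^*+s(a\mp c)(a\mp c)^*.
$$
Since $(1+s)\sqrt s+\sqrt s\,\|a\pm b\|\|a\mp c\|\le6\sqrt s$, we get from (\ref{swap}) that
$$
(1+s)q(a)+s(1+s)q(c)\le q(a\pm b)+s\,q(a\mp c)+6C\sqrt s .
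$$
We add these two inequalities, and use
$$
q(a+c)+q(a-c)\le 2q(a)+2q(c)+4C,
$$
which follows from (\ref{crude}). Cancelling the finite term $2sq(a)+2sq(c)$, we obtain
$$
2q(a)+2s^2q(c)\le q(a+b)+q(a-b)+4Cs+12C\sqrt s .
$$
This completes the proof, because $s^2q(c)=q(b)$ and $s\le\sqrt s=\|b\|^{1/2}$.
\end{proof}

For a square integrable random vector $X$ in $H$, we put $Q(X)=\E q(X)$. By Fatou's lemma, $Q$ is lower semicontinuous for the $L^2$ norm. Lemma \ref{parallelogram} and H\"older's inequality show that
\begin{equation}\label{random}
Q\left(\frac{X+Y}2\right)+Q\left(\frac{X-Y}2\right)\le\frac{Q(X)+Q(Y)}2+8C\|X-Y\|_{L^2}^{1/2}
\end{equation}
whenever $\|X\|_{L^2}\le1$ and $\|Y\|_{L^2}\le1$. Although $q$ need not be convex, we have the following substitute for Jensen's inequality.

\begin{lemma}\label{jensen}
Suppose that $\|X\|_{L^2}\le1$ and $\calp$ is a finite partition. With $\delta=\|X-\E(X|\calp)\|_{L^2}$, we have
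$$
Q(\E(X|\calp))\le Q(X)+64C\sqrt\delta .
$$
\end{lemma}

\begin{proof}
We choose an atom of $\calp$ at random according to its probability. Given this atom, we take independent samples $X^1,X^2,\dots$ from the conditional distribution of $X$. Let $Z$ be the mean of $X$ on the chosen atom. Then each $X^i$ is distributed as $X$, and $Z$ is distributed as $\E(X|\calp)$. The vectors $X^i-Z$ are orthogonal in $L^2$, and have norm $\delta$.

For $k\ge0$, let $M_k$ be the average of the first $2^k$ samples, and $M_k'$ the average of the next $2^k$ samples. They have the same distribution, their $L^2$ norms are at most one, and
$$
M_{k+1}=\frac{M_k+M_k'}2,\qquad \|M_k-M_k'\|_{L^2}^2=2^{1-k}\delta^2 .
$$
By (\ref{random}), we have $Q(M_{k+1})\le Q(M_k)+8C\,2^{(1-k)/4}\sqrt\delta$. Since $Q(M_0)=Q(X)$ and $\sum_{k\ge0}2^{(1-k)/4}<8$, it follows that $Q(M_k)\le Q(X)+64C\sqrt\delta$ for every $k$. Finally, $M_k\to Z$ in $L^2$, and so $Q(Z)\le\liminf_kQ(M_k)$.
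\end{proof}

\begin{theorem}\label{main}
Suppose that $f:\cald(K)\to[0,\infty]$ is lower semicontinuous and almost affine. Then $f^d(\varrho)=f^c(\varrho)$ for every state $\varrho$. In particular, $f^d$ is lower semicontinuous.
\end{theorem}

\begin{proof}
Let $\mu$ have barycenter $\varrho$ and satisfy $\int f\,d\mu<\infty$, and let $\e>0$. On the probability space $(\cald(K),\mu)$, we define $X(\sigma)=\sigma^{1/2}\in H$. This is continuous by the Powers--St\o rmer inequality \cite{powers-stormer}, and
$$
\|X\|=1,\qquad \E(XX^*)=\varrho,\qquad Q(X)=\int f\,d\mu .
$$
Since simple functions are dense in $L^2(\mu,H)$, there are finite partitions $\calp_n$, each refining the previous one, such that $X_n=\E(X|\calp_n)\to X$ in $L^2$. Lemma \ref{jensen} shows that every $Q(X_n)$ is finite, and
$$
\limsup_nQ(X_n)\le Q(X).
$$
On the other hand, lower semicontinuity gives
$$
\liminf_{m,n\to\infty}Q\left(\frac{X_m+X_n}2\right)\ge Q(X).
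$$
We apply (\ref{random}) to $X_m$ and $X_n$. Because $Q(X)$ is finite, the last two inequalities imply that $Q(X_m-X_n)\to0$ as $m,n\to\infty$.

Passing to a subsequence, we may therefore assume that
$$
Q(X_0)\le Q(X)+\e,\qquad Q(D_n)\le 2^{-n-1}\e\quad(n\ge0),
$$
where $D_n=X_{n+1}-X_n$. List the values of the simple functions $X_0,D_0,D_1,\dots$ as a sequence $\{y_i\}$, multiplying each value by the square root of its probability. By Lemma \ref{martingale}, we have
$$
\varrho=\sum_iy_iy_i^*,\qquad \sum_if(y_iy_i^*)=Q(X_0)+\sum_nQ(D_n)\le\int f\,d\mu+2\e .
$$
Normalizing the nonzero operators $y_iy_i^*$, we get a countable ensemble which shows $f^d(\varrho)\le\int f\,d\mu+2\e$. Hence $f^d\le f^c$.
\end{proof}

\section{Entanglement of formation and squashed entanglement}\label{sec-eof}

The von Neumann entropy $S$ is nonnegative and lower semicontinuous. Its homogeneous extension satisfies
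\begin{equation}\label{entropy}
S(\varrho)+S(\sigma)\le S(\varrho+\sigma)\le S(\varrho)+S(\sigma)+2\sqrt{\tr\varrho\,\tr\sigma},
\end{equation}
by concavity, the usual upper bound for the entropy of a mixture, and (\ref{binary}). By a channel, we mean a trace preserving completely positive map.

\begin{theorem}\label{output}
Suppose that $\Phi:\calt(K)\to\calt(L)$ is a channel, and put $f=S\circ\Phi$. For every $\varrho\in\cald(K)$, the following numbers are equal:
\begin{enumerate}
\item[{\rm (i)}] $f^c(\varrho)$;
\item[{\rm (ii)}] the infimum of $\int f\,d\mu$ over probability measures on pure states with barycenter $\varrho$;
\item[{\rm (iii)}] the infimum of $\sum_ip_if(\varrho_i)$ over countable ensembles of pure states with average $\varrho$;
\item[{\rm (iv)}] $f^d(\varrho)$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (i) $\le$ (ii) $\le$ (iii). The first inequality in (\ref{entropy}) and $f\ge0$ give $\sum_jf(\sigma_j)\le f(\sum_j\sigma_j)$ for countable sums. We may thus replace each member of an ensemble by its spectral decomposition, and so (iii) $\le$ (iv). Since $f$ is lower semicontinuous and almost affine by (\ref{entropy}), Theorem \ref{main} shows that (iv) $=$ (i).
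\end{proof}

When $\Phi$ is the partial trace from $\calt(H)$ onto $\calt(K)$, the numbers (ii) and (iii) are $E_F^c(\varrho)$ and $E_F^d(\varrho)$ by definition. This settles the question in the Introduction.

\begin{corollary}\label{eof}
We have $E_F^d(\varrho)=E_F^c(\varrho)$ for every bipartite state $\varrho$. In particular, $E_F^d$ is lower semicontinuous.
\end{corollary}

Now, we consider the mutual information $I(\varrho)$ of a bipartite state, that is, the relative entropy of $\varrho$ with respect to the product of its marginals. It is lower semicontinuous and does not increase under local channels. The function $\frac12I^d$ is known as the c-squashed entanglement.

\begin{corollary}\label{mutual}
We have $I^d(\varrho)=I^c(\varrho)$ for every bipartite state $\varrho$.
\end{corollary}

\begin{proof}
In finite dimensions, $I$ is the sum of the two marginal entropies minus the total entropy, and so (\ref{aa}) holds with $C=4$ by (\ref{entropy}). In general, take on each side finite rank projections $P_n$ increasing to the identity and a state $\tau$ supported under $P_1$, and put
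$$
\Lambda_n(\sigma)=P_n\sigma P_n+\tr\big((1-P_n)\sigma\big)\tau .
$$
Then $(\Lambda_n\ot\Lambda_n)(\varrho)\to\varrho$. By monotonicity and lower semicontinuity, we have $I((\Lambda_n\ot\Lambda_n)(\varrho))\to I(\varrho)$. Hence (\ref{aa}) passes to the limit, and Theorem \ref{main} applies.
\end{proof}

The squashed entanglement $E_{sq}(\varrho)$ of Christandl and Winter \cite{cw} is half the infimum of the conditional mutual information over all extensions of $\varrho$ to a third Hilbert space. We use two facts about its infinite dimensional version from \cite{shirokov-2016}. First, the extension $\sum_ip_i\varrho_i\ot(e_i\ro e_i)$, with orthonormal vectors $e_i$, has conditional mutual information $\sum_ip_iI(\varrho_i)$. Second, $E_{sq}(\varrho)=0$ implies that $\varrho$ is separable, which rests on the finite dimensional theorem of \cite{bcy}. Recall that separable states are the elements of the closed convex hull of pure product states.

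\begin{theorem}\label{faithful}
For a bipartite state $\varrho$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\varrho$ is separable;
\item[{\rm (ii)}] $E_F^d(\varrho)=0$;
\item[{\rm (iii)}] $I^d(\varrho)=0$;
\item[{\rm (iv)}] $E_{sq}(\varrho)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $E_F^d$ vanishes on finite mixtures of pure product states, and so (i) implies (ii) by Corollary \ref{eof}. On a pure state, $I$ is twice the marginal entropy. Together with the first fact above, this gives $E_{sq}\le\frac12I^d\le E_F^d$. Thus (ii) implies (iii), and (iii) implies (iv). The direction (iv) $\Longrightarrow$ (i) is the second fact.
\end{proof}

\section{R\'enyi entropies and Schatten classes}\label{sec-renyi}

From now on, $K$ is infinite dimensional. For $\alpha>0$ with $\alpha\ne1$ and a nonzero $x\in H=\calhs(K)$, we put
$$
g_\alpha(x)=\frac{\|x\|^2}{1-\alpha}\log\frac{\|x\|_{2\alpha}^{2\alpha}}{\|x\|^{2\alpha}}\in[0,\infty].
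$$
For a unit vector $x$, this is the R\'enyi entropy of the marginal $xx^*$. We define $E_\alpha^d$ and $E_\alpha^c$ as we did $E_F^d$ and $E_F^c$, using this entropy, and put $E_1^d=E_F^d$ and $E_1^c=E_F^c$. Instead of (\ref{aa}), we will use the convexity of Schatten norms through the following lemma.

\begin{lemma}\label{ball}
Let $\calx$ be a separable Banach space continuously embedded in $H$. Suppose that a random vector $X$ in $\calx$ satisfies $\|X-z\|_\calx\le\delta$ for some $z\in\calx$ and $\delta>0$. Then there are countably many $y_j\in\calx$ and probabilities $p_j$ such that
$$
\E(X\ro X)=\sum_jp_j\,y_j\ro y_j,\qquad \|y_j-z\|_\calx\le4\delta .
$$
\end{lemma}

\begin{proof}
Let $\calp_0$ be the trivial partition. By separability, we can refine it successively by countable partitions $\calp_n$ so that the image under $X$ of each atom of $\calp_n$ has diameter at most $2^{1-n}\delta$ in $\calx$. With the notation of Lemma \ref{martingale}, we have $\|X-X_n\|_\calx\le2^{1-n}\delta$. Since $D_n=\E(X-X_n|\calp_{n+1})$, we also have $\|D_n\|_\calx\le2^{1-n}\delta$. We put
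$$
Y_n=X_0+2^{(n+1)/2}D_n .
$$
Then $Y_n$ takes countably many values, and $\|Y_n-z\|_\calx\le(1+2\sqrt2)\delta\le4\delta$. Because $X_0$ is constant and $\E D_n=0$, the identity (\ref{mart}) becomes
$$
\E(X\ro X)=\sum_{n=0}^\infty2^{-n-1}\E(Y_n\ro Y_n),
$$
as was required.
\end{proof}

We will apply this to $\calx=\calc_p$ with $1\le p\le2$. Closed balls of $\calc_p$ are closed in $H$, and so a random vector in $H$ with values in $\calc_p$ is also measurable for $\calc_p$. A measure on pure states may be represented by a random unit vector, by requiring the first nonzero coordinate in a fixed basis to be positive.

The next example shows what happens for $p<1$. It strengthens the examples of \cite{hsw,shirokov-2013}, where vectors of finite rank are excluded.

\begin{proposition}\label{example}
There is a separable state $\varrho$ such that no nonzero $y\in H$ with $y\ro y\le\varrho$ belongs to $\calc_p$ for any $p<1$. Moreover, we can arrange that $\varrho=\choid_\phi$ for a unital map $\phi$ and a suitable $x_0$.
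\end{proposition}

\begin{proof}
Take an orthonormal basis $\{e_J\}$ of $K$ indexed by the dyadic intervals $J\subset[0,1)$ of lengths $2^{-n}$, $n\ge1$. Let $J_n(t)$ be the interval of length $2^{-n}$ containing $t$. We put
$$
\xi_t=\sum_{n=1}^\infty\frac{e_{J_n(t)}}{\sqrt{n(n+1)}},\qquad X_t=\xi_t\ro\xi_t\in H,\qquad \varrho=\int_0^1X_t\ro X_t\,dt .
$$
Each $X_t$ is a unit vector of rank one, and so $\varrho$ is a separable state. We have $\varrho=TT^*$ for the operator $T:L^2[0,1)\to H$ given by $Tu=\int u(t)X_t\,dt$.

Suppose that $y\ne0$ and $y\ro y\le\varrho$. By Douglas' lemma \cite{douglas}, $y=Tu$ for some $u\ne0$. Let $P_n$ be the projection onto the span of the $e_J$ with $|J|=2^{-n}$, and let $u_n$ be the conditional expectation of $u$ on these intervals. Then $P_nyP_n$ is diagonal with entries $\frac1{n(n+1)}\int_Ju$. For $0<p<1$, it follows that
$$
\|y\|_p^p\ge\|P_nyP_n\|_p^p=\frac{2^{n(1-p)}}{n^p(n+1)^p}\int_0^1|u_n|^p .
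$$
Since $u_n\to u$ in $L^2$, the integral tends to $\int|u|^p>0$. Hence $\|y\|_p=\infty$.

For the last claim, put $\sigma=\int\xi_t\ro\xi_t\,dt$, and replace $K$ by the support of $\sigma$, which contains almost every $\xi_t$. Then $x_0=\sigma^{1/2}$ is separating and cyclic, and $\int\|X_ta\|^2dt=\tr(aa^*\sigma)=\|x_0a\|^2$ for $a\in\calb(K)$. Thus equality holds in (\ref{dom}) with $c=1$, and Proposition \ref{kraus} applies.
\end{proof}

\begin{theorem}\label{renyi}
For $0<\alpha<\infty$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $E_\alpha^d(\varrho)=E_\alpha^c(\varrho)$ for every bipartite state $\varrho$;
\item[{\rm (ii)}] $E_\alpha^d(\varrho)<\infty$ for every separable state $\varrho$;
\item[{\rm (iii)}] $\alpha\ge1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every separable state is the barycenter of a measure on pure product states \cite{hsw}, and so (i) implies (ii). If $\alpha<1/2$, then every vector in a countable decomposition of the state in Proposition \ref{example} has infinite $g_\alpha$. Hence (ii) implies (iii).

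Suppose that (iii) holds. By Corollary \ref{eof}, we may assume $\alpha\ne1$. We put $\calx=\calc_{2\alpha}$ if $\alpha<1$, and $\calx=H$ if $\alpha>1$. Then $g_\alpha$ is finite and continuous on $\calx\setminus\{0\}$, and infinite outside $\calx$. Let $X$ be a random unit vector with $\E(X\ro X)=\varrho$ and $\E g_\alpha(X)<\infty$, and let $\e>0$. For each nonzero $z\in\calx$, choose $\delta_z>0$ so that the closed ball of radius $4\delta_z$ about $z$ avoids $0$, and $|g_\alpha-g_\alpha(z)|\le\e$ on this ball. Countably many of the open balls with centers $z$ and radii $\delta_z$ cover $\calx\setminus\{0\}$. We may therefore split the probability space into countably many pieces, on each of which $X$ stays in one of them.

Applying Lemma \ref{ball} on each piece and collecting the results, we get
$$
\varrho=\sum_jp_j\,y_j\ro y_j,\qquad \sum_jp_jg_\alpha(y_j)\le\E g_\alpha(X)+2\e .
$$
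The last sum is the average R\'enyi entropy of the unit vectors $y_j/\|y_j\|$ with the weights $p_j\|y_j\|^2$. This proves (i).
\end{proof}

\section{$k$-partially entanglement breaking maps}\label{sec-eb}

Let $\cals_k$ be the norm closed convex cone generated by the operators $x\ro x$ with $\operatorname{rank}x\le k$. By \cite[Theorem 6.3]{hks}, a normal completely positive map $\phi$ on $\calb(K)$ is $k$-partially entanglement breaking if and only if $\choid_\phi\in\cals_k$. For matrix algebras, this means that $\phi$ has Kraus operators of rank at most $k$. That description fails in infinite dimensions \cite{hsw,shirokov-2013}, but it survives in the following form.

\begin{theorem}\label{peb}
For a unital normal completely positive map $\phi$ on $\calb(K)$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\phi$ is $k$-partially entanglement breaking;
\item[{\rm (ii)}] for every $\e>0$, there are a Kraus decomposition $\phi=\sum_i\ad_{V_i}$ and operators $z_i$ of rank at most $k$ such that
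$$
\|V_ix_0-z_i\|_1\le\e\|V_ix_0\|\qquad\text{for every } i.
$$
\end{enumerate}
When $k=1$, they are also equivalent to the following:
\begin{enumerate}
\item[{\rm (iii)}] for every $\e>0$, there is a Kraus decomposition $\phi=\sum_i\ad_{V_i}$ with $\sum_iS(V_ix_0x_0^*V_i^*)<\e$, where $S$ is extended homogeneously.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (i) holds. Let $f$ be $0$ on the closed set of pure states of Schmidt rank at most $k$, and $1$ on the rest of $\cald(H)$. Since $f^c$ is convex and lower semicontinuous, it vanishes at the state $\choid_\phi\in\cals_k$. The infimum defining $f^c$ is attained, and so $\choid_\phi=\E(X\ro X)$ for a random unit vector $X$ of rank at most $k$.

For $0<\delta<1/4$, we cover the set of such vectors by countably many trace norm balls of radius $\delta$ centered in this set. Applying Lemma \ref{ball} with $\calx=\calc_1$ on the resulting pieces, we get $\choid_\phi=\sum_jp_j\,y_j\ro y_j$, where each $y_j$ is within $4\delta$ in trace norm of a unit vector of rank at most $k$. In particular, $\|y_j\|\ge1-4\delta$. By Proposition \ref{kraus}, $\sqrt{p_j}\,y_j=V_jx_0$ for a Kraus decomposition of $\phi$. This gives (ii) with $\e=4\delta/(1-4\delta)$.

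Conversely, (ii) implies that
$$
\Big\|\choid_\phi-\sum_iz_i\ro z_i\Big\|_1\le\e(2+\e)\sum_i\|V_ix_0\|^2=\e(2+\e),
$$
and so $\choid_\phi\in\cals_k$. Finally, (iii) says that $E_F^d(\choid_\phi)=0$ by Proposition \ref{kraus}. This is equivalent to the separability of $\choid_\phi$ by Theorem \ref{faithful}.
\end{proof}

The trace norm in (ii) cannot be replaced by $\|\cdot\|_p$ for any $p<1$. Indeed, the map in Proposition \ref{example} is entanglement breaking, while $Vx_0\notin\calc_p$ for every nonzero operator $V$ occurring in one of its Kraus decompositions.

Theorem \ref{faithful} determines the zero set of the squashed entanglement, but it does not show that $E_{sq}$ is lower semicontinuous, which is also asked in \cite{shirokov-2016}. Our argument uses the finite partitions of a probability space, and we do not know a substitute for them when the conditioning system is quantum.

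\end{document}
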